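\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Covering stability and the Green function]{Holomorphicity of covering stable minimal surfaces via the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang recently showed that a parabolic branched minimal surface in $\RR^n$, or a closed one in a flat torus, is a holomorphic curve in a subspace or subtorus whenever all of its finite covers are stable. We give a short and elementary proof of their theorem. We test stability with one explicit vector field, built from the Green function of a compact subdomain. This yields a sharp local inequality, and holomorphicity follows by enlarging the subdomain.
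\end{abstract}
\maketitle

\section{Introduction}

Holomorphic curves in $\CC^m$ minimize area, so they are stable minimal surfaces. Micallef \cite{Mic} proved the converse for complete oriented parabolic surfaces in $\RR^4$, and for complete oriented surfaces of genus zero and finite total curvature in $\RR^n$. The converse fails in general, by examples of Arezzo--Micallef \cite{AM} in flat tori and of Arezzo--Micallef--Pirola \cite{AMP} in Euclidean space.

The finite covers of a holomorphic curve are stable as well. Schoen \cite{Sch} suggested that this property, \emph{covering stability}, might characterize holomorphic curves. Fraser--Schoen \cite{FS} confirmed this for complete surfaces of genus one and finite total curvature, and Sagman--Thalmaier \cite{ST} treated further surfaces of genus zero and one. Li--Wang \cite[Theorem 1.1]{LW} then removed every restriction on the topology. Our purpose is to give a simpler proof of their theorem.

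Throughout, $\Sigma$ is a connected Riemann surface without boundary, $M$ is $\RR^n$ or a flat torus $\RR^n/\Lambda$, and $f:\Sigma\to M$ is a branched conformal minimal immersion.

\begin{theorem}[Li--Wang]\label{thm:flat}
Let $f$ be covering stable. Suppose that $\Sigma$ is parabolic if $M=\RR^n$, and closed if $M=\RR^n/\Lambda$. Then there is an even-dimensional subspace $E\subset\RR^n$ with a constant orthogonal complex structure such that $f$ maps $\Sigma$ holomorphically into a translate of $E$ in the first case, and into a translate of a subtorus $E/(E\cap\Lambda)$ in the second.
\end{theorem}

Completeness, which is among the hypotheses in \cite{LW}, plays no role, and we only use cyclic covers. The results of \cite{LW} on positive isotropic curvature are separate from Theorem \ref{thm:flat} and are not considered here.

We derive the theorem from a local inequality, which appears to be new. Call a compact connected subsurface $\Omega\subset\Sigma$ with smooth nonempty boundary \emph{admissible} if every class in $H^1(\Omega;\ZZ)$ extends to $\Sigma$. A dot denotes the complex bilinear product on $\CC^n$.

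\begin{theorem}\label{thm:green}
Let $f$ be covering stable and let $\Omega$ be admissible. Let $p$ be an interior point of $\Omega$ that is not a branch point, let $G$ be the Green function of $\Omega$ with pole $p$, and put $V=f_z(p)/|f_z(p)|$. Then
\[
\int_\Omega\Big(e^{2G}\,\frac{|V\cdot f_z|^2}{|f_z|^2}
+e^{-2G}\,\frac{|V\cdot f_{\bar z}|^2}{|f_z|^2}\Big)\,|dG|^2\le\pi .
\]
\end{theorem}

If $\Sigma$ is parabolic or closed, then $G$ tends to infinity as $\Omega$ grows. The inequality therefore forces $f_z(p)\cdot f_z\equiv0$ for every $p$, and this means that $f$ is holomorphic.

\subsection{Proof ideas}
We write the second variation for all $\CC^n$-valued fields, normal or not, in a form whose integrand ignores multiples of $f_z$. Its value on $uV$, for a function $u$ and a constant vector $V$, can then be read off at once. We take
\[
u=\frac1w-\overline w,\qquad w=e^{-G-iG^*},
\]
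where $G^*$ is the harmonic conjugate of $G$. This function vanishes on $\partial\Omega$, and the pole of $uV$ at $p$ is removed by subtracting a multiple of $f_z$. The function $u$ is multivalued, but this is harmless. Its monodromy is a point of a finite-dimensional torus, and the rational points of that torus correspond to finite cyclic covers.

Several ideas are borrowed. From \cite{LW} we take the choice of $V$, its multiplication by a multivalued function with a simple pole at $p$, the passage to finite monodromy, and the concluding linear algebra. Lemma \ref{lem:ambient} is a complexified flat version of the Ejiri--Micallef comparison of area and energy \cite[\S2]{EM}; we prove it directly. On the disk our function is $1/z-\bar z$, which is related to the use of harmonic extensions of $z^{-k}f_z$ by Markovi\'c--Sagman \cite{MS} and in \cite{ST}.

The proof in \cite{LW} uses a flat metric on the line bundle $\mathcal O(q-p)$, constructed separately for closed and open surfaces. It approximates unitary representations, by the Lubotzky--Shalom theorem \cite{LS} in the closed case. It then evaluates the index form through second-order identities for the projections of $V$ and a singular integration by parts \cite[Lemmas 4.1, 4.2, 4.5]{LW}. None of this is needed below. Our only analytic tools are the Green function of a compact domain, the maximum principle and Harnack's inequality.

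\section{Preliminaries}

\subsection{Notation and definitions}
In a conformal coordinate $z=x+iy$, the $\CC^n$-valued function $f_z$ is holomorphic and $f_z\cdot f_z=0$. Dividing out its zeros gives a local nowhere vanishing holomorphic function $Z$ with $Z\cdot Z=0$. Thus $T'=\CC Z$ and $T''=\CC\overline Z$ are line bundles on all of $\Sigma$, and there is a smooth Hermitian orthogonal splitting
\[
\Sigma\times\CC^n=T'\oplus T''\oplus N_\CC,\qquad X=X'+X''+X^\perp,
\]
where $N_\CC$ is the complexified normal bundle. Explicitly,
\[
X'=\frac{X\cdot\overline Z}{|Z|^2}\,Z,\qquad X''=\frac{X\cdot Z}{|Z|^2}\,\overline Z .
\]
Put $X^\top=X'+X''$. The complexified second variation of area \cite{Mic} is
\[
Q(s)=4\int_\Sigma\big(|(s_{\bar z})^\perp|^2-|(s_z)^\top|^2\big)\,dx\,dy,
\qquad s\in C_c^\infty(\Sigma,N_\CC).
\]
For a real function $\varphi$, we write $|d\varphi|^2$ for the conformally invariant measure $(\varphi_x^2+\varphi_y^2)\,dx\,dy$. The following definitions agree with those of \cite{LW}.

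\begin{definition}
The map $f$ is \emph{stable} if $Q\ge0$, and \emph{covering stable} if its lift to each finite unbranched cover of $\Sigma$ is stable. The surface $\Sigma$ is \emph{parabolic} if there are $\varphi_j\in C_c^\infty(\Sigma,[0,1])$, eventually equal to $1$ on each compact set, with $\int_\Sigma|d\varphi_j|^2\to0$.
\end{definition}

\subsection{Admissible domains and Green functions}\label{sec:green}
Every compact set $K\ne\Sigma$ lies in the interior of an admissible domain. If $\Sigma$ is closed, remove a small disk away from $K$; this does not change $H^1$. If $\Sigma$ is noncompact, take a compact connected smooth domain around $K$ and add the relatively compact components of its complement. The resulting $\Omega$ has $H^2(\Sigma,\Omega;\ZZ)=0$, so it is admissible.

The Green function $G$ of $\Omega$ with pole $p$ is positive and harmonic in the interior of $\Omega\setminus\{p\}$. It is smooth up to $\partial\Omega$, where it vanishes, and $G+\log|z|$ is harmonic near $p$ when $z$ is centered at $p$. Its flux through each regular level set is $2\pi$, so the coarea formula gives
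\begin{equation}\label{eq:coarea}
\int_\Omega e^{-2G}|dG|^2=\pi,\qquad
\int_{\{G\le m\}}|dG|^2=2\pi m\quad(m>0).
\end{equation}

\section{Covering Stability and the Index Form}

For a $\CC^n$-valued function $X$, define the coordinate-independent density
\[
q(X)=\big(|X_{\bar z}|^2-|(X_{\bar z})'|^2-|(X_z)''|^2\big)\,dx\,dy .
\]

\begin{lemma}\label{lem:ambient}
If $Y$ is a local section of $T'$, then $q(X+Y)=q(X)$ pointwise. Moreover,
\[
4\int_\Sigma q(X)=Q(X^\perp)\qquad\text{for all }X\in C_c^\infty(\Sigma,\CC^n).
\]
\end{lemma}

\begin{proof}
Write $Y=aZ$. Then $Y_{\bar z}=a_{\bar z}Z$ lies in $T'$. Also $Y_z\cdot Z=0$, because $Z\cdot Z=Z_z\cdot Z=0$, and so $(Y_z)''=0$. This proves the first claim.

Conjugation interchanges $T'$ and $T''$. Hence
\[
q(\overline X)-q(X)=\big(|X_z|^2-|X_{\bar z}|^2\big)\,dx\,dy
=\frac i2\sum_{k=1}^n dX_k\wedge d\overline{X}_k ,
\]
which integrates to zero by Stokes' theorem. So $\int q$ is invariant under conjugation. It is unchanged by adding compactly supported sections of $T'$, and therefore also by adding those of $T''$. Thus $\int q(X)=\int q(s)$ for $s=X^\perp$.

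Finally, differentiating $s\cdot Z=0$ in $\bar z$ and $s\cdot\overline Z=0$ in $z$ gives $(s_{\bar z})''=0$ and $(s_z)'=0$. Hence $q(s)=(|(s_{\bar z})^\perp|^2-|(s_z)^\top|^2)\,dx\,dy$.
\end{proof}

In particular, stability gives $\int_\Sigma q(X)\ge0$ for smooth compactly supported $X$. By approximation in $W^{1,2}$, the same holds for compactly supported Lipschitz $X$.

A \emph{multiplicative field} on $\Omega$ is a smooth map $X:\widetilde\Omega\to\CC^n$, defined on the universal cover, such that $X\circ\gamma=\rho(\gamma)X$ for some character $\rho:\pi_1(\Omega)\to U(1)$. For such a field, $q(X)$ descends to $\Omega$.

\begin{lemma}\label{lem:multi}
Let $f$ be covering stable and let $\Omega$ be admissible. Then $\int_\Omega q(X)\ge0$ for every multiplicative field $X$ that vanishes over $\partial\Omega$.
\end{lemma}

\begin{proof}
Choose closed real $1$-forms $\alpha_1,\dots,\alpha_k$ on $\Sigma$, with integer periods, that restrict to a basis of $H^1(\Omega;\ZZ)$. For $t\in\RR^k$, put $\alpha_t=2\pi\sum_j t_j\alpha_j$, and let $\rho_t(\gamma)=\exp(i\int_\gamma\alpha_t)$, a character of $\pi_1(\Sigma)$. Since $H_1(\Omega;\ZZ)\cong\ZZ^k$, the character of $X$ is the restriction of some $\rho_\tau$. Integrating from a base point of $\widetilde\Omega$, define
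\[
X_t=\exp\Big(i\int\alpha_{t-\tau}\Big)\,X .
\]
This field is multiplicative with character $\rho_t$. Its differential is a unimodular function times $dX+i\alpha_{t-\tau}X$, so $\int_\Omega q(X_t)$ is a polynomial in $t$.

If $t\in\QQ^k$, then $\ker\rho_t$ defines a finite cyclic cover of $\Sigma$, and $X_t$ descends to a component of the preimage of $\Omega$ in this cover. Its extension by zero is Lipschitz with compact support. Stability of the cover gives $\int_\Omega q(X_t)\ge0$. Now let $t\to\tau$.
\end{proof}

\section{The Green Function Inequality and Holomorphicity}

\begin{proof}[Proof of Theorem \ref{thm:green}]
The local determinations of $w=e^{-G-iG^*}$ are holomorphic, have a simple zero at $p$, and differ by unimodular constants. So $w$ is a function on $\widetilde\Omega$, which deck transformations multiply by unimodular constants. Both $1/w$ and $\overline w$ are then multiplied by the conjugate constants. Put
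\[
u=\frac1w-\overline w=\frac{1-|w|^2}{w},\qquad X=u\,(V-V').
\]
Near $p$, take $Z=f_z/|f_z(p)|$, so that $Z(p)=V$. Then $Y=(V-Z)/w$ is holomorphic, and $X=(1-|w|^2)(Y-Y')$ because $Z'=Z$. Thus $X$ is smooth at the points over $p$. It is a multiplicative field, and it vanishes over $\partial\Omega$, where $|w|=1$.

Away from $p$, the fields $X$ and $uV$ differ by a section of $T'$, so $q(X)=q(uV)$ by Lemma \ref{lem:ambient}. Since $w_z=-2G_zw$, we have $u_z=2G_z/w$ and $u_{\bar z}=2G_{\bar z}\overline w$. Using $|w|=e^{-G}$ and $|V|=1$, we obtain
\begin{align*}
q(X)&=\big(|u_{\bar z}|^2(1-|V'|^2)-|u_z|^2|V''|^2\big)\,dx\,dy\\
&=\big(e^{-2G}-e^{-2G}|V'|^2-e^{2G}|V''|^2\big)\,|dG|^2 .
\end{align*}
Lemma \ref{lem:multi} and \eqref{eq:coarea} now give
\begin{equation}\label{eq:main}
\int_\Omega\big(e^{2G}|V''|^2+e^{-2G}|V'|^2\big)\,|dG|^2\le\pi .
\end{equation}
This is the assertion, as $|V''|=|V\cdot f_z|/|f_z|$ and $|V'|=|V\cdot f_{\bar z}|/|f_z|$ away from the branch points.
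\end{proof}

\begin{lemma}\label{lem:isotropy}
If $f$ is covering stable and $\Sigma$ is parabolic or closed, then $f_z(p)\cdot f_z\equiv0$ for every $p\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose this fails at $p$. Then $f_z(p)\neq0$, and we let $V=f_z(p)/|f_z(p)|$. The holomorphic form $(V\cdot f_z)\,dz$ has isolated zeros. So there is a small coordinate disk $D=\{|z|\le3\}$ centered at $p$ with $|V''|\ge\delta>0$ on $A=\{1\le|z|\le2\}$.

Let $\varphi\in C_c^\infty(\Sigma,\RR)$ satisfy $\varphi=1$ on $D$ and $\operatorname{supp}\varphi\neq\Sigma$. There are such functions with $\int|d\varphi|^2$ arbitrarily small. For noncompact $\Sigma$ this follows from parabolicity, and for closed $\Sigma$ we use logarithmic cutoffs around a point outside $D$. By \S\ref{sec:green}, there is an admissible $\Omega$ whose interior contains $\operatorname{supp}\varphi$. Let $G$ be its Green function with pole $p$.

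The flux of $G$ through each circle $\{|z|=r\}\subset A$ is $2\pi$, so Cauchy--Schwarz gives $\int_A|dG|^2\ge2\pi\log2$. Hence \eqref{eq:main} implies
\[
2\delta^2\log 2\cdot\min_A e^{2G}\le1 .
\]
By Harnack's inequality on $\{0<|z|<3\}$, we have $G\le m$ on $A$, where $m>0$ depends only on $\delta$. By the maximum principle, $G\le m$ on $\Omega\setminus D$, and so on the support of $d\varphi$. Green's formula, Cauchy--Schwarz and \eqref{eq:coarea} give
\[
2\pi=\int_\Omega d\varphi\wedge*dG\le\Big(2\pi m\int_\Sigma|d\varphi|^2\Big)^{1/2}.
\]
This is false when $\int|d\varphi|^2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $W\subset\CC^n$ be the complex span of all the vectors $f_z(p)$. Lemma \ref{lem:isotropy} says that $W$ and $\overline W$ are Hermitian orthogonal. Their sum is invariant under conjugation, so it is the complexification of an even-dimensional subspace $E\subset\RR^n$. Let $J$ act by $i$ on $W$ and by $-i$ on $\overline W$. This map is unitary and commutes with conjugation, so it is an orthogonal complex structure on $E$. From $f_x=f_z+f_{\bar z}$ and $f_y=i(f_z-f_{\bar z})$ we see that $df$ takes values in $E$ and that $Jf_x=f_y$. This settles the Euclidean case.

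In the torus case it remains to check that $E\cap\Lambda$ spans $E$. The periods of $df$ lie in $E\cap\Lambda$. If $v\in E$ is orthogonal to all of them, then $v\cdot df$ is the differential of a harmonic function on the closed surface $\Sigma$, so it vanishes. Then $v$ is orthogonal to $W\oplus\overline W$, and $v=0$. Hence $E/(E\cap\Lambda)$ is a subtorus, and $f$ maps holomorphically into a translate of it.
\end{proof}

\begin{remark}
Theorem \ref{thm:green} is sharp even for surfaces that are not holomorphic. Enneper's surface, with $f_z=(1-z^2,\,i(1+z^2),\,2z)$, is stable on $\Sigma=\{|z|<1\}$ by \cite{BdC}. It is covering stable there because $\Sigma$ is simply connected. For $p=0$ and $\Omega=\{|z|\le r\}$ we have
\[
G=\log\frac r{|z|},\qquad |V'|=\frac1{1+|z|^2},\qquad |V''|=\frac{|z|^2}{1+|z|^2}.
\]
The left side of \eqref{eq:main} equals $\pi(1+r^4)/(1+r^2)$, which tends to $\pi$ as $r\to1$.
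\end{remark}

\end{document}
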